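\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\DeclareMathOperator{\fpdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\qdim}{qdim}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{introA}{Proposition \ref{grading}}
\newtheorem*{introB}{Proposition \ref{fields}}
\theoremstyle{definition}
\newtheorem{note}[prop]{Note}
\newtheorem{question}[prop]{Question}

\title{\Large Dimension fields of fusion rings\\ from the square of the global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gannon and Schopieray proved that the Frobenius-Perron dimensions of any fusion ring determine a faithful grading by an elementary abelian 2-group. We obtain this theorem by expanding the square of the dimension of the ring. As an application we recompute, by hand, the dimension fields of the quantum group categories $\C(\g,k)$. They are controlled by the symmetries of one multiset of integers attached to the root system. Three of the previously tabulated fields are corrected.
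\end{abstract}

\section*{Introduction}

Two number fields are attached to a fusion ring $R$: the field $\K_0:=\Q(\fpdim(R))$, and its extension $\K_1$ generated by the Frobenius-Perron dimensions of all elements. When $\K_0=\Q$, Gelaki and Nikshych \cite[Theorem 3.10]{GN} graded $R$ by the square-free parts of the squared dimensions. The main structural theorem of Gannon and Schopieray \cite[Proposition 2.8]{GS} removes the hypothesis on $\K_0$. They point out that it can also be extracted from work of Blau on table algebras \cite[Theorem 7.5]{Blau}.

\begin{introA}
For every fusion ring $R$, the extension $\K_1/\K_0$ is Galois, its Galois group is an elementary abelian $2$-group, and this group grades $R$ faithfully. The trivial component is spanned by the basis elements whose dimensions lie in $\K_0$.
\end{introA}

Write $d$ for $\fpdim$ and $c_{xy}^z$ for the structure constants. Our proof is the identity
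\begin{equation}\label{square}
\fpdim(R)^2=\sum_{x,y,z}c_{xy}^z\,d(x)d(y)d(z),
\end{equation}
where $x,y,z$ run over the basis. No Galois automorphism can increase the modulus of a term on the right, so one that fixes the sum fixes every term. Hence $d(x)d(y)d(z)\in\K_0$ whenever $z$ occurs in $xy$. This says that dimension, taken modulo $\K_0^\times$, is a grading.

The passage from a sum to its terms is the main lemma of \cite{GS}, whose short proof we include. The new point is the choice of sum. In \cite{GS} the lemma is first applied to $\fpdim(R)$, which gives $d(x)^2\in\K_0$. The basis is then sorted by quadratic extensions of $\K_0$, and a group law on these is built using further applications of the lemma, a case distinction, and a second Galois argument. Equation (\ref{square}) replaces all of these steps.

\paragraph{Application.} The longest argument in \cite{GS} determines $\K_0$ and $\K_1$ for the categories $\C(\g,k)$. It uses Sawin's classification of fusion subcategories \cite{Sawin} to reduce to test objects, whose dimensions are studied type by type. The Galois symmetry of the $T$-matrix is needed for $F_4$ and $G_2$, and many levels are left to individual computation (29 for $E_8$ alone). We give a shorter route in which every check is displayed. Let $\kappa=k+h^\vee$, let $m\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots, and put $N=m\kappa$ and $\Q_N=\Q(\cos(2\pi/N))$.

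\begin{introB}
For the pairs $(\g,k)$ in Figures \ref{familiar} and \ref{sporadic}, the fields $\K_0$ and $\K_1$ are as shown there. For every other pair, $\K_0=\Q_N$ and
\[
\K_1=\begin{cases}
\Q_{2N}&\text{for $A_n$ and $B_n$ with $n$ odd, $D_n$ with $n\equiv2,3\pmod 4$, and $E_7$,}\\
\Q_N&\text{otherwise.}
\end{cases}
\]
\end{introB}

\begin{figure}[H]
\[
\begin{array}{|c|c|c|c|}\hline
(\g,k)&\text{Dimensions of simple objects}&\K_0&\K_1\\\hline\hline
(A_n,1),\ (D_n,1),\ (E_n,1)&1&\Q&\Q\\\hline
(B_n,1),\ (E_8,2)&1,\ \sqrt2&\Q&\Q(\sqrt2)\\\hline
(B_n,2),\text{ including }B_2=C_2&1,\ 2,\ \sqrt{2n+1}&\Q&\Q(\sqrt{2n+1})\\\hline
(D_n,2)&1,\ 2,\ \sqrt n&\Q&\Q(\sqrt n)\\\hline
(E_7,2)&1,\ \sqrt2,\ \phi,\ \phi\sqrt2&\Q(\sqrt5)&\Q(\sqrt2,\sqrt5)\\\hline
(C_n,1)&\text{those of }(A_1,n)&\Q_\kappa&\Q_{2\kappa}\\\hline
\end{array}
\]
\caption{Familiar fusion rings at levels 1 and 2, with $\phi=(1+\sqrt5)/2$}\label{familiar}
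\end{figure}

\begin{figure}[H]
\[
\begin{array}{|c|c|c|c|}\hline
(\g,k)&N&H&\K_0=\K_1\\\hline\hline
(E_6,3),\ (G_2,1)&15&\pm\{1,4\}&\Q(\sqrt5)\\\hline
(F_4,1)&20&\pm\{1,9\}&\Q(\sqrt5)\\\hline
(E_7,3),\ (G_2,3)&21&\pm\{1,4,5\}&\Q(\sqrt{21})\\\hline
(F_4,3),\ (G_2,4)&24&\pm\{1,5\}&\Q(\sqrt6)\\\hline
(F_4,4)&26&\pm\{1,5\}&\Q(\cos\frac{2\pi}{13}+\cos\frac{10\pi}{13})\\\hline
(E_8,3)&33&\pm\{1,10\}&\Q_{11}\\\hline
(E_8,5)&35&\pm\{1,6\}&\Q(\cos\frac{2\pi}{35}+\cos\frac{12\pi}{35})\\\hline
\end{array}
\]
\caption{The ten sporadic pairs; $H\subset(\Z/N\Z)^\times$ is the subgroup fixing $\K_0$}\label{sporadic}
\end{figure}

\section{Preliminary notions}

A \emph{fusion ring} is a unital ring $R$ with a finite $\Z$-basis $B\ni1$ whose structure constants, defined by $xy=\sum_zc_{xy}^zz$, are nonnegative. It also carries an anti-involution $x\mapsto x^*$ which preserves $B$ and satisfies $c_{xy}^1=\delta_{x^*,y}$. Commutativity is not assumed. We write $R_{\geq0}$ for the set of nonnegative integer combinations of $B$.

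A \emph{grading} by a group $E$ is a map $\deg:B\to E$ with $\deg z=\deg x\deg y$ whenever $c_{xy}^z>0$. It is \emph{faithful} if it is onto. Every grading factors through a faithful \emph{universal} grading \cite[Corollary 3.7]{GN}.

For $x\in B$, the dimension $d(x)$ is the spectral radius of multiplication by $x$, and $\fpdim(R):=\sum_{x\in B}d(x)^2$. We recall from \cite[Section 3.3]{EGNO} that $d(x)=d(x^*)>0$, that $d(x)$ is an eigenvalue of multiplication by $x$, and that $d$ extends linearly to a ring homomorphism $R\to\mathbb{R}$. The eigenvalues of an integer matrix are permuted by $\Gal(\overline{\Q}/\Q)$, so
\begin{equation}\label{bound}
|\sigma(d(x))|\leq d(x)\qquad\text{for all $x\in B$ and }\sigma\in\Gal(\overline{\Q}/\Q).
\end{equation}

\section{The main identity and the dimensional grading}\label{sec:main}

\begin{lem}[{\cite[Lemma 2.1]{GS}}]\label{sum}
If $u,v\in R_{\geq0}$, then $d(u)$ and $d(v)$ lie in $\Q(d(u+v))$.
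\end{lem}

\begin{proof}
Write $u+v=\sum_xn_xx$ and let $\sigma\in\Gal(\overline{\Q}/\Q)$ fix $d(u+v)$. Then
\[
\sum_{x\in B}n_x\bigl(d(x)-\operatorname{Re}\sigma(d(x))\bigr)=0.
\]
By (\ref{bound}), each bracket is nonnegative and vanishes only if $\sigma(d(x))=d(x)$. So $\sigma$ fixes $d(x)$ whenever $n_x>0$, and hence fixes $d(u)$ and $d(v)$.
\end{proof}

\begin{prop}\label{grading}
For every fusion ring $R$, the extension $\K_1/\K_0$ is Galois, its Galois group is an elementary abelian $2$-group, and this group grades $R$ faithfully. The trivial component is spanned by the basis elements whose dimensions lie in $\K_0$.
\end{prop}

\begin{proof}
The element $\sum_{x,y}(xy)^2=\sum_{x,y,z}c_{xy}^z\,xyz$ has dimension $\fpdim(R)^2$. By Lemma \ref{sum},
\begin{equation}\label{triple}
d(x)d(y)d(z)\in\K_0\qquad\text{whenever }c_{xy}^z>0.
\end{equation}
Let $\deg x$ be the class of $d(x)$ in $\K_1^\times/\K_0^\times$. Taking $y=1$ and $z=x$ gives $(\deg x)^2=1$, so (\ref{triple}) reads $\deg z=\deg x\deg y$. As $xy\neq0$, the image $E=\deg(B)$ is closed under products. It is therefore an elementary abelian 2-group grading $R$ faithfully, with the stated trivial component.

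The field $\K_1$ is generated over $\K_0$ by square roots, so it is Galois, say with group $G$. The pairing $G\times E\to\{\pm1\}$ sending $(\sigma,\deg x)$ to $\sigma(d(x))/d(x)$ is multiplicative in each variable. It is nondegenerate, because the $d(x)$ generate $\K_1$ and the fixed field of $G$ is $\K_0$. Hence $G\cong\operatorname{Hom}(E,\{\pm1\})\cong E$.
\end{proof}

\begin{note}
A character $G\to\{\pm1\}$ is determined by its kernel, so $\deg x=\deg y$ exactly when $\K_0(d(x))=\K_0(d(y))$. The components are thus the same as those in \cite{GS}.
\end{note}

\section{Quantum groups at roots of unity}\label{sec:quantum}

Let $\g$ be a complex simple Lie algebra of rank $n$, with roots $\Delta$, Weyl vector $\rho$, weight lattice $P$ and root lattice $Q$. Normalize $\langle\,,\rangle$ so that short roots have squared length 2. Then $\langle\mu,\rho\rangle\in\Z$ for $\mu\in Q$, and $2\langle\mu,\rho\rangle\in\Z$ for $\mu\in P$. Put $q=\exp(\pi i/N)$ and $\zeta=q^2$. For a finite-dimensional $\g$-module $V$, set $\qdim V=\sum_\mu q^{2\langle\mu,\rho\rangle}$, summing over the weights of $V$ with multiplicity. We use four standard facts about $\C=\C(\g,k)$.

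\begin{itemize}
\item[(a)] The simple objects are the weights $\lambda$ in the level $k$ alcove, and $d(\lambda)=\qdim V_\lambda$. For any dominant weight $\mu$, the number $\qdim V_\mu$ is $0$ or $\pm d(\lambda)$ for some $\lambda\in\mu+Q$ in the alcove \cite[Section 2.1]{Gannon}.
\item[(b)] The product $\fpdim(\C)\prod_{\alpha\in\Delta}(1-\zeta^{\langle\alpha,\rho\rangle})$ is a positive integer \cite[Section 3.3]{BK}.
\item[(c)] Except for $(E_8,2)$, the universal grading is $\lambda\mapsto\lambda+Q\in P/Q$. This is Fuchs' classification of simple currents \cite{Fuchs}, combined with \cite[Theorem 6.3]{GN}.
\item[(d)] The simple objects of the categories in Figure \ref{familiar} have the dimensions listed there. These are well-known values of Weyl's formula. See \cite{RW} for orthogonal algebras at level 2, and \cite[Section 3.3]{Gannon} for $(C_n,1)$.
\end{itemize}
Until Section \ref{sec:fields} we assume that $(\g,k)$ is not in Figure \ref{familiar}.

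\subsection{A uniform description of $\K_0$}

Let $S$ be the multiset of residues $\langle\alpha,\rho\rangle\bmod N$ for $\alpha\in\Delta$, and let
\[
H=\{\ell\in(\Z/N\Z)^\times:\ell S=S\}.
\]
This group contains $-1$, and it acts on $\Q(\zeta)$ by $\sigma_\ell(\zeta)=\zeta^\ell$.

\begin{lem}\label{criterion}
The fixed field of $H$ is $\K_0$.
\end{lem}

\begin{proof}
By (b), $\K_0$ lies in $\Q(\zeta)$ and is fixed by $H$. Conversely, by (c) and Proposition \ref{grading}, $d(\lambda)\in\K_0$ for all alcove weights $\lambda\in Q$. By (a), $\K_0$ then contains $\qdim\bigwedge^j\g$ for every $j$. These numbers are the coefficients of $(1+t)^n\prod_{s\in S}(1+\zeta^st)$. So if $\sigma_\ell$ fixes $\K_0$, then $\ell S=S$.
\end{proof}

\begin{note}
In other words, $\K_0$ is the character field of an element of finite order in the adjoint group. Such fields have been studied in their own right, for instance in \cite{DP}. The automorphisms fixing $\K_0$ also underlie the Galois fusion-symmetries of \cite[Section 2.3]{Gannon}, and related Galois orbits in type $A$ are computed in \cite[Section 6]{GW}.
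\end{note}

\subsection{The symmetries of $S$}

\begin{lem}\label{stabilizer}
The group $H$ equals $\{\pm1\}$, except for the pairs in Figure \ref{sporadic}, where it is as shown.
\end{lem}

\begin{proof}
\textbf{Types $A_n$, $D_n$, $E_n$:} Here $N=\kappa=k+h$, where $h$ is the Coxeter number, and $\langle\alpha,\rho\rangle$ is the height of $\alpha$. The $n$ exponents $e$ of $\g$ run from $1$ to $h-1$ and are symmetric under $e\mapsto h-e$. The number of roots of height $j>0$ is $\#\{e\geq j\}$ \cite[Chapter 3]{Humphreys}. A residue $0<j<\kappa$ comes from the heights $j$ and $j-\kappa$, so its multiplicity in $S$ is
\[
\#\{e\geq j\}+\#\{e\leq j-k\}=n-\nu(j),\qquad\text{where }\nu(j):=\#\{e:j-k<e<j\}.
\]
Thus $H$ consists of the units preserving $\nu$. Since $\nu(1)=0$, the function $\nu$ vanishes on $H$.

Suppose $k$ exceeds every difference of consecutive exponents. For $2\leq j\leq\kappa-2$, the largest exponent below $j$ is then greater than $j-k$. So $\nu(j)>0$, and $H=\{\pm1\}$. The differences are at most 1 for $A_n$ and at most 2 for $D_n$, which settles these types. The other exponents are
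\[
E_6:1,4,5,7,8,11;\qquad E_7:1,5,7,9,11,13,17;\qquad E_8:1,7,11,13,17,19,23,29.
\]
Eight cases remain. In the table, residues are taken up to sign, and $\nu=1$ at every nonzero residue not listed.
\[
\begin{array}{|c|c|l|l|l|}\hline
(\g,k)&\kappa&\nu=0&\nu=2&\text{Excluded units}\\\hline\hline
(E_6,2)&14&1,3,4,7&&3^2\equiv-5\\
(E_6,3)&15&1,4&6&\\
(E_7,3)&21&1,4,5&&\\
(E_7,4)&22&1,5&8,10&5^2\equiv3\\
(E_8,3)&33&1,4,5,6,7,10,11,16&&4^3\equiv-2,\ 7^3\equiv13,\ 5^2\equiv16^2\equiv-8\\
(E_8,4)&34&1,5,6,7,11,17&14&5^2\equiv-9,\ 7^2\equiv15,\ 11^2\equiv-15\\
(E_8,5)&35&1,6,7&14,15&\\
(E_8,6)&36&1,7&12,14,15,16,18&7^2\equiv13\\\hline
\end{array}
\]
The last column excludes a unit from $H$ by giving a power of it at which $\nu\neq0$. Apart from $\pm1$, the surviving units are $\pm4$ modulo 15, $\pm4$ and $\pm5$ modulo 21, $\pm10$ modulo 33, and $\pm6$ modulo 35. Each preserves both lists in its row, and so belongs to $H$.

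\medskip\noindent
\textbf{Type $B_n$, $n\geq3$, $k\geq3$:} Here $N=2\kappa$ and $\kappa=k+2n-1$. The odd part of $S$ comes from the short roots and equals $A=\{\pm1,\pm3,\ldots,\pm(2n-1)\}$. This is an arc in the cycle of the $\kappa$ odd residues, and both $A$ and its complement have at least two elements. A rotation therefore moves exactly one element out of $A$ if and only if it is a rotation by one step, in either direction.

If $\ell\in H$, then $A+2\ell=\ell(A+2)$ has exactly one element outside $A$. So $2\ell\equiv\pm2$, and up to sign $\ell$ is $1$ or $1+\kappa$. Multiplication by $1+\kappa$ sends $A$ to $A+\kappa\neq A$. Hence $H=\{\pm1\}$.

\medskip\noindent
\textbf{Type $C_n$, $n\geq2$, $k\geq2$:} Here $N=2\kappa$, $\kappa=k+n+1$, and $\rho=(n,\ldots,1)$ in orthonormal coordinates. For $s=2j+1>0$, the roots with $\langle\alpha,\rho\rangle=s$ correspond to the two-element subsets of $\{\pm1,\ldots,\pm n\}$ with sum $s$. There are $\max(n-j,0)-\epsilon_s$ of these, where $\epsilon_s$ is 1 for $s\leq n$ and 0 otherwise. Adding the count for $2\kappa-s$, we find that an odd residue $0<s<\kappa$ has multiplicity
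\[
\max(n-j,0)+\max(j-k,0)-\epsilon_s .
\]
This is $n-1$ for $s=1$, and $n-1-\epsilon_3$ for $s=3$. It is at most $n-2$ for $2\leq j\leq k$. If $j>k$, then $2j<n+k$ forces $j<n$, and the multiplicity is at most $n-k\leq n-2$.

All elements of $H$ have the same multiplicity as 1. So $H\neq\{\pm1\}$ requires $n=2$ and $H=\pm\{1,3\}$. Then $9\equiv\pm1\pmod{2k+6}$, so $k=2$, and $(C_2,2)$ is in Figure \ref{familiar}.

\medskip\noindent
\textbf{Type $G_2$:} Here $N=3k+12$ and $S=\pm\{1,4,5,3,6,9\}$. Since $1\in S$, we have $H\subset\pm\{1,4,5\}$. If $4\in H$, then $16\equiv\pm1$ or $\pm5$, so $N=15$ or $21$. If $5\in H$, then $25\equiv\pm1$ or $\pm4$, so $N=21$ or $24$. In each of these cases the unit in question does preserve both $\pm\{1,4,5\}$ and $\pm\{3,6,9\}$.

\medskip\noindent
\textbf{Type $F_4$:} Here $N=2k+18$. In the usual coordinates $\rho=\frac12(11,5,3,1)$, and $\langle\,,\rangle$ is twice the dot product. The short and the long positive roots give, respectively,
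\[
1,1,2,3,4,5,5,6,7,9,10,11\qquad\text{and}\qquad2,2,4,4,6,6,8,8,10,12,14,16.
\]
For $N=20$, the units with the same multiplicity as 1 are $\pm1$ and $\pm9$. For $N\geq22$ they lie among $\pm1$ and $\pm5$, and $5\in H$ forces $25\equiv\pm1$, that is, $N=24$ or $26$. In these three cases, the residues of $S$ up to sign, grouped by multiplicity, are
\[
\begin{array}{ll}
N=20:&\{3,7\},\ \{1,5,9\},\ \{2,8\},\ \{4,6,10\};\\
N=24:&\{3,7,9,11\},\ \{1,5,12\},\ \{2,4,6,8,10\};\\
N=26:&\{3,7,9,11\},\ \{1,5,8,12\},\ \{2,4,6,10\}.
\end{array}
\]
Multiplication by $9$, $5$ and $5$, respectively, preserves each of these sets.
\end{proof}

\subsection{The dimension fields}\label{sec:fields}

\begin{prop}\label{fields}
For the pairs $(\g,k)$ in Figures \ref{familiar} and \ref{sporadic}, the fields $\K_0$ and $\K_1$ are as shown there. For every other pair, $\K_0=\Q_N$ and
\[
\K_1=\begin{cases}
\Q_{2N}&\text{for $A_n$ and $B_n$ with $n$ odd, $D_n$ with $n\equiv2,3\pmod 4$, and $E_7$,}\\
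\Q_N&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Suppose $(\g,k)$ is in neither figure. Lemmas \ref{criterion} and \ref{stabilizer} give $\K_0=\Q_N$. By (a), $d(\lambda)$ is a nonzero real element of $q^{2\langle\lambda,\rho\rangle}\Q(\zeta)$. It therefore lies in $\Q_N$ if $2\langle\lambda,\rho\rangle$ is even, and otherwise generates $\Q_{2N}$ over $\Q_N$. (The two fields coincide when $N$ is odd.)

The parity of $2\langle\lambda,\rho\rangle$ is a homomorphism $P/Q\to\Z/2\Z$, and every class of $P/Q$ meets the alcove. The homomorphism is trivial when $|P/Q|$ is odd. In the other cases we evaluate on generators of $P/Q$. The natural representations of $A_n$ and $C_n$ have $2\langle\lambda,\rho\rangle=n$ and $2n$. The spin representations of $B_n$ and $D_n$ give $n^2$ and $n(n-1)/2$. The 56-dimensional representation of $E_7$ gives $27$. The formula for $\K_1$ follows.

For Figure \ref{sporadic} we identify the fixed field of $H$. For $N=15,20,33$, the group $H$ is defined by $\ell\equiv\pm1$ modulo $5,5,11$ respectively. For $N=21$ the fixed field is the unique real quadratic subfield of $\Q(\zeta)$. For $N=24$ it is quadratic and contains $2\cos\frac{\pi}{12}+2\cos\frac{5\pi}{12}=\sqrt6$. For $N=26,35$ it is generated by the displayed Gaussian period, because the primitive roots of unity of the square-free orders 13 and 35 form normal bases.

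In these cases $\K_1=\K_0$. Indeed, $\Gal(\K_1/\K_0)$ is a 2-group and a quotient of $P/Q$, by Proposition \ref{grading} and (c). The order of $P/Q$ is odd except for $(E_7,3)$. There $\K_1$ lies in $\Q_{42}=\Q_{21}$, which has degree 3 over $\K_0$.

Finally, the fields in Figure \ref{familiar} are read off from (d), using the result for $A_1$ in the last row.
\end{proof}

\begin{note}
Proposition \ref{fields} corrects the December 2019 text of \cite{GS} at three pairs. The category $\C(G_2,4)$ has $\K_0=\K_1=\Q(\sqrt6)$ rather than $\Q_{24}$. As a check, its 7-dimensional representation has $d(\lambda)=2+\sqrt6$. The categories $\C(C_2,2)$ and $\C(E_8,2)$ have dimensions 20 and 4, so $\K_0=\Q$ for both.
\end{note}

The field of a single simple object is now found by the argument of \cite[Proposition 5.3]{GS}. Only here do we use Sawin's classification \cite[Theorem 1]{Sawin}, in the following form: outside Figure \ref{familiar}, a fusion subcategory of $\C(\g,k)$ with a noninvertible simple object contains all alcove weights in $Q$.

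\begin{cor}
If $(\g,k)\neq(E_7,2)$ and $\lambda$ is simple, then $\Q(d(\lambda))$ is $\Q$, $\K_0$ or $\K_1$.
\end{cor}

\begin{proof}
Suppose $\lambda$ is not invertible and $(\g,k)$ is not in Figure \ref{familiar}. By Lemma \ref{sum}, all dimensions in the subcategory generated by $\lambda$ lie in $\Q(d(\lambda))$. This subcategory contains $\mu\otimes\mu^*$ for every simple $\mu$, so $\K_0\subset\Q(d(\lambda))\subset\K_1$. By Proposition \ref{fields}, $[\K_1:\K_0]\leq2$. The pairs in Figure \ref{familiar} follow by inspection, with $(C_n,1)$ reducing to $(A_1,n)$.
\end{proof}

\section{Discussion}

Section \ref{sec:main} never uses the involution of $R$. Its proofs apply to any unital ring with a finite basis containing 1 and nonnegative integer structure constants, provided it has a character that is positive on the basis. Such a character satisfies (\ref{bound}), since its values form a positive eigenvector of every multiplication matrix.

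Our comparisons are with the proofs in the December 2019 text of \cite{GS}; for the content of \cite{Blau} we rely on the account given there. The further results of \cite{GS} on central charges, Witt groups and Verlinde eigenvalues are not revisited here.

The proof of Lemma \ref{criterion} is independent of type, apart from its appeal to the classification of simple currents in (c).

\begin{question}
Can Lemma \ref{criterion} be deduced from the product formula (b) alone, in a way that explains its failure for $(E_8,2)$?
\end{question}

\end{document}
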